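\documentclass{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\vf}{\varphi}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\Unp}{Unp}

\begin{document}

\title[The structure of sets with positive reach]{A short proof of the structure theorem for sets with positive reach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rataj and Zaj\'\i\v cek proved that a $k$-dimensional set of positive reach in $\R^d$, $0<k<d$, is locally covered by finitely many $k$-dimensional DC surfaces, that its regular part is a uniform $C^{1,1}$ manifold, and that the remaining part is locally covered by finitely many $(k-1)$-dimensional DC surfaces. We derive this theorem directly from Federer's inequality for normal vectors. The covering surfaces are graphs over coordinate subspaces, their components are semiconcave or semiconvex, and their number is explicit. We also give a short proof of the local characterization of planar sets with positive reach.
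\end{abstract}

\maketitle

\section{Introduction}

Federer \cite{Fe59} introduced sets with positive reach as a class that contains the closed convex sets and the compact $C^2$ submanifolds of $\R^d$ and still admits curvature measures. He classified the points of such a set $A$ by means of
$$A^{(j)}:=\{a\in A:\ \dim\Nor(A,a)\geq d-j\},$$
and he announced in \cite[Remark~4.20]{Fe59} that $A\setminus A^{(k-1)}$ is a $C^{1,1}$ manifold when $k=\dim A$. The main theorem of Rataj and Zaj\'\i\v cek on general sets with positive reach \cite[Theorem~7.5]{RZ17} confirms this claim and goes considerably further.
\medskip

{\bf (A)}\quad {\it Let $A\subset\R^d$ have positive reach and topological dimension $0<k<d$. Then $A$ is locally covered by finitely many $k$-dimensional DC surfaces. The set $A\setminus A^{(k-1)}$ is a nonempty uniform $k$-dimensional $C^{1,1}$ manifold, open in $A$, and $A^{(k-1)}$ is locally covered by finitely many $(k-1)$-dimensional DC surfaces.}
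\medskip

Two further results of the same paper are \cite[Theorems~5.9 and~6.4]{RZ17}.
\medskip

{\bf (B)}\quad {\it The boundary of a set with positive reach is locally covered by finitely many semiconcave hypersurfaces.}
\medskip

{\bf (C)}\quad {\it A set $A\subset\R^2$ has positive reach at $a\in A$ if and only if $a$ is an interior point, an isolated point, or a point at which $A$ has one of three explicit forms, bounded by semiconcave and semiconvex graphs.}
\medskip

The purpose of this note is to give a simpler proof of (A), see Theorem~\ref{main}. Statement (B) comes as a by-product, and (C) is treated in Section~\ref{plane}, which is not needed for (A).

In \cite{RZ17}, the coverings in (A) are obtained through convex analysis. By results of Colesanti and Hug \cite{CH}, the distance function of $A$ is semiconvex near $A$ and its subdifferentials describe the normal cones. A finite covering theorem for singular sets of convex functions, refining \cite{Za79}, is then proved and applied. It involves nets in the Grassmannian and in the space of subgradients, and an inequality between width and inradius; the case $k=1$ rests on \cite{AAC}. The proof that $A\setminus A^{(k-1)}$ is a manifold uses Federer's results on dimension \cite[Remark~4.15]{Fe59}, a theorem on intersections with balls, Rademacher's theorem and a converse Taylor theorem.

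As far as we know, no shorter proof of (A) has appeared. The method of singularities of convex functions was carried over to WDC sets in \cite{PRZ}. Lytchak \cite{Ly23} described $A$ near all points with a $k$-dimensional tangent cone, quoting (A) for the regular ones. Rataj and Zaj\'\i\v cek \cite{RZ25} reproved his result and, using Whitney's extension theorem, covered $A$ by countably many $C^{1,1}$ surfaces. For sets which are assumed to be topological manifolds, Lieutier and Wintraecken \cite{LW} gave a homological proof of $C^{1,1}$ regularity with optimal constants.

Our proof of (A) needs two facts about positive reach: tangent cones are convex, and normal vectors satisfy the inequality \eqref{fed} below. The coverings rest on the following observation. If a normal cone contains an $m$-dimensional half-space, then Cramer's rule provides $m$ normal vectors of length at most $\sqrt d$ which project onto $m$ signed coordinate vectors. There are finitely many choices of coordinates and signs. For each choice, \eqref{fed} exhibits the $m$ selected coordinates as lower envelopes of paraboloids in the other $d-m$. The same inequality, applied to a normal vector and to its opposite, gives the $C^{1,1}$ estimate at regular points. None of the tools listed above is required. In particular, we prove, rather than quote, that regular points exist and that $\dim A$ is the largest dimension of a tangent cone.

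Several ingredients are taken from \cite{RZ17}. These are the half-spaces in the normal cones at singular points (Proposition~5.8 there), the limit argument of Lemma~\ref{limit}(ii) (Lemma~3.5 there), and the minimization in Step~2 of Proposition~\ref{chart} (Proposition~7.4 there). Lemma~\ref{graph} extends to arbitrary codimension the idea of their direct proof of (B). Extension by envelopes is classical, cf.\ \cite{Za79,CS}, and so are the choice of a maximal minor and the three-point identity in Step~3 of Proposition~\ref{chart}. What we add is the reduction of (A) to these elementary steps.

\section{Preliminaries}

\subsection{Basic definitions}
We write $B(c,r)$ and $\overline B(c,r)$ for open and closed balls, $e_1,\dots,e_d$ for the standard basis of $\R^d$, and $\pi_W$ for the orthogonal projection onto a linear subspace $W$. By $\dim$ we mean the topological dimension; for a convex cone this is the dimension of its linear span. We use the following standard facts about subsets of Euclidean spaces \cite[Chapters~III and~IV]{HW}. Dimension is monotone and topologically invariant, $\dim\R^n=n$, and a countable union of closed sets of dimension at most $n$ has dimension at most $n$.

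\subsection{Semiconcave functions, DC surfaces and $C^{1,1}$ manifolds}
A real function $f$ on an open convex subset of a Euclidean space is {\it semiconcave} with constant $c\geq0$ if $f-\frac c2|\cdot|^2$ is concave. It is {\it semiconvex} if $-f$ is semiconcave, and {\it DC} if it is a difference of two convex functions. Thus semiconcave and semiconvex functions are DC. A vector-valued mapping is DC if its components are. Since infima preserve concavity and Lipschitz bounds, we have the following principle.
\begin{equation}\label{env}
\parbox{0.85\textwidth}{\it An infimum of $L$-Lipschitz functions with semiconcavity constant $c$, if finite at one point, is $L$-Lipschitz and semiconcave with constant $c$.}
\end{equation}

The next definition agrees with \cite[Definition~2.5]{RZ17}. The {\it graph} of a mapping $\vf:U\to W^\perp$, $U\subset W$, is the set $\{w+\vf(w):w\in U\}$.

\begin{definition}
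\begin{enumerate}
\item[(a)] A {\it DC surface of dimension $j$} in $\R^d$, $0\leq j<d$, is the graph of a Lipschitz DC mapping $W\to W^\perp$, where $W$ is a $j$-dimensional subspace. For $j=0$ it is a singleton.
\item[(b)] A {\it semiconcave hypersurface} is a set $\{w+f(w)u:w\in u^\perp\}$, where $|u|=1$ and $f$ is Lipschitz and semiconcave on $u^\perp$.
\item[(c)] A nonempty set $M\subset\R^d$ is a {\it uniform $C^{1,1}$ manifold of dimension $k$} if there is $K>0$ with the following property. Each point of $M$ lies in a relatively open subset of $M$ which is the graph of a $K$-Lipschitz mapping $U\to W^\perp$ with $K$-Lipschitz derivative, $U$ being an open ball in a $k$-dimensional subspace $W$.
\end{enumerate}
\end{definition}

\section{Basic results on sets of positive reach}

For $\emptyset\neq A\subset\R^d$, let $\Unp A$ be the set of points $z$ with exactly one nearest point $\Pi_A(z)$ in $A$. For $a\in A$ put
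$$\reach(A,a):=\sup\{r\geq0:B(a,r)\subset\Unp A\},\qquad \reach A:=\inf_{a\in A}\reach(A,a).$$
A set with $\reach A>0$ is closed. The tangent cone $\Tan(A,a)$ consists of all limits of sequences $r_j(x_j-a)$ with $r_j>0$, $x_j\in A$ and $x_j\to a$. The normal cone is the closed convex cone
$$\Nor(A,a):=\{v\in\R^d:\ \langle v,u\rangle\leq0\text{ for all }u\in\Tan(A,a)\}.$$
It is immediate from these definitions that, for a smooth function $g$ on $\R^d$,
\begin{equation}\label{min}
-\nabla g(x)\in\Nor(A,x)\quad\text{if $g|_A$ has a local minimum at $x$.}
\end{equation}
In particular, $z-\Pi_A(z)\in\Nor(A,\Pi_A(z))$ for $z\in\Unp A$.

After a dilation, a positive reach becomes larger than $1$, and we shall work with this normalization. The only result on reach that we quote is the following part of \cite[Theorem~4.8 (4), (7), (12)]{Fe59}. Its last assertion is used only in Section~\ref{plane}.

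\begin{proposition}\label{federer}
Let $A\subset\R^d$ be closed, $x\in A$ and $\reach(A,x)>1$. Then $\Tan(A,x)$ is convex and
\begin{equation}\label{fed}
\langle v,y-x\rangle\leq\tfrac12|v|\,|y-x|^2\qquad\text{for all }v\in\Nor(A,x),\ y\in A.
\end{equation}
Moreover, $\Pi_A$ is continuous on $\Unp A$.
\end{proposition}

\begin{lemma}\label{limit}
Let $A$ be closed, $x_j\in A$, $\reach(A,x_j)>1$ and $v_j\in\Nor(A,x_j)$. Suppose that $x_j\to a$ and $v_j\to v$. Then
\begin{enumerate}
\item[(i)] $v\in\Nor(A,a)$;
\item[(ii)] $\langle v,u\rangle=0$, provided that $x_j\neq a$ and $(x_j-a)/|x_j-a|\to u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to the limit in \eqref{fed}, we get $\langle v,y-a\rangle\leq\frac12|v||y-a|^2$ for $y\in A$, which implies (i). In (ii) we therefore have $\langle v,u\rangle\leq0$. For the opposite inequality, divide $\langle v_j,a-x_j\rangle\leq\frac12|v_j||a-x_j|^2$ by $|a-x_j|$ and let $j\to\infty$.
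\end{proof}

\section{Singular points and covering surfaces}\label{singular}

Throughout this section, $A\subset\R^d$ is nonempty, $\reach A>1$ and $1\leq m\leq d$. Let $H_m$ be the set of all $x\in A$ for which $\Nor(A,x)\cup(-\Nor(A,x))$ contains an $m$-dimensional subspace. For $I\subset\{1,\dots,d\}$ put $W_I:=\spa\{e_j:j\notin I\}$.

\begin{lemma}\label{cramer}
For each $x\in H_m$ there are an $m$-element set $I\subset\{1,\dots,d\}$, signs $\sigma_i=\pm1$ and vectors
$$n_i\in\Nor(A,x)\cap(\sigma_ie_i+W_I),\qquad |n_i|\leq\sqrt d\qquad(i\in I).$$
\end{lemma}

\begin{proof}
Let $M$ be an $m\times d$ matrix whose rows span a subspace as in the definition of $H_m$. Choose $m$ columns, indexed by $I$, which form a matrix $M_I$ with $|\det M_I|$ maximal. The rows $b_i$, $i\in I$, of $M_I^{-1}M$ lie in the same subspace, and $b_i\in e_i+W_I$. By Cramer's rule and maximality, their entries have absolute value at most $1$. Take for $n_i$ one of the vectors $\pm b_i$ that belongs to $\Nor(A,x)$.
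\end{proof}

\begin{lemma}\label{graph}
Let $u_1,\dots,u_m$ be orthonormal vectors, $W:=\{u_1,\dots,u_m\}^\perp$ and $K\geq1$. Let $\emptyset\neq E\subset A$ satisfy $\diam E\leq1/(mK)$, and suppose that for all $x\in E$ and $i\leq m$ we are given
$$n_i(x)\in\Nor(A,x)\cap(u_i+W),\qquad|n_i(x)|\leq K.$$
Then there are Lipschitz semiconcave functions $f_1,\dots,f_m$ on $W$ such that $E$ lies in the graph of $\sum_if_iu_i$.
\end{lemma}

\begin{proof}
Write $\pi:=\pi_W$. For $x,y\in E$, inequality \eqref{fed} gives
\begin{equation}\label{one}
\langle u_i,y-x\rangle\leq-\langle n_i(x),\pi(y-x)\rangle+\tfrac K2|y-x|^2.
\end{equation}
Since $x$ and $y$ may be interchanged, $|\langle u_i,y-x\rangle|\leq K|\pi(y-x)|+\frac K2|y-x|^2$. Summing over $i$ and using $mK|y-x|\leq1$, we obtain
$$|y-x|\leq(1+mK)|\pi(y-x)|+\tfrac12|y-x|.$$
Hence $|y-x|\leq L|\pi(y-x)|$ with $L:=2+2mK$. If $m=d$, this says that $E$ is a singleton, and we are done.

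Otherwise fix $i$ and define, for $x\in E$ and $w\in W$,
$$P_x(w):=\langle u_i,x\rangle-\langle n_i(x),w-\pi x\rangle+\tfrac12KL^2\min\{|w-\pi x|^2,1\}.$$
Each $P_x$ is $(K+KL^2)$-Lipschitz and semiconcave with constant $KL^2$. As $\diam E\leq1$, \eqref{one} yields $P_x(\pi y)\geq\langle u_i,y\rangle$ for $y\in E$, with equality if $x=y$. So $f_i:=\inf_{x\in E}P_x$ satisfies $f_i(\pi y)=\langle u_i,y\rangle$ on $E$, and it is Lipschitz and semiconcave by \eqref{env}.
\end{proof}

\begin{proposition}\label{cover}
Every subset of $H_m$ of diameter at most $d^{-3/2}$ is covered by $2^m\binom dm$ DC surfaces of dimension $d-m$. Consequently, $\dim H_m\leq d-m$.
\end{proposition}

\begin{proof}
Split the subset according to the data $I$ and $(\sigma_i)_{i\in I}$ of Lemma~\ref{cramer}. Apply Lemma~\ref{graph}, with the vectors $\sigma_ie_i$ and $K=\sqrt d$, to each nonempty piece. It follows that $H_m$ lies in countably many closed sets homeomorphic to $\R^{d-m}$, which gives the bound on its dimension.
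\end{proof}

\begin{remark}\label{boundary}
The case $m=1<d$ is statement (B). Indeed, let $a\in\partial A$ and $z_j\to a$, $z_j\notin A$. By \eqref{min} and Lemma~\ref{limit}(i), any limit point of the unit vectors in the directions $z_j-\Pi_A(z_j)$ is normal at $a$. Hence $\partial A\subset H_1$, and each subset of $\partial A$ of diameter at most $d^{-3/2}$ is covered by $2d$ semiconcave hypersurfaces.
\end{remark}

\section{Regular points and the structure theorem}\label{regular}

Again let $A\subset\R^d$ be nonempty with $\reach A>1$, and put
$$\ell:=\max_{x\in A}\dim\Tan(A,x).$$
We do not yet know that $\ell=\dim A$. For each $x\in A$, the cone $\Nor(A,x)$ contains $\Tan(A,x)^\perp$, so we can fix a subspace $V_x\subset\Nor(A,x)$ of dimension $d-\ell$. Set
$$R:=\{x\in A:\ \Nor(A,x)=V_x\}=A\setminus A^{(\ell-1)}.$$
If $W$ is an $\ell$-dimensional subspace and $x\in A$, then
\begin{equation}\label{trans}
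\Nor(A,x)\cap W=\{0\}\quad\Longrightarrow\quad x\in R\ \text{ and }\ \R^d=\Nor(A,x)\oplus W.
\end{equation}
Indeed, the assumption gives $\R^d=V_x\oplus W$. If $v=v'+w$ is normal at $x$, with $v'\in V_x$ and $w\in W$, then $w=v+(-v')$ is normal as well, so $w=0$.

\begin{lemma}\label{exist}
If $\ell\geq1$, then $R\neq\emptyset$.
\end{lemma}

\begin{proof}
Choose $a\in A$ and linearly independent vectors $t_1,\dots,t_\ell\in\Tan(A,a)$, and let $W$ be their span. By convexity, $u:=t_1+\dots+t_\ell$ is a nonzero tangent vector at $a$. Take $x_j\in A\setminus\{a\}$ with $x_j\to a$ and $(x_j-a)/|x_j-a|\to u/|u|$. If $R=\emptyset$, then \eqref{trans} provides unit vectors $v_j\in\Nor(A,x_j)\cap W$, and we may assume that they converge to a unit vector $v\in W$. By Lemma~\ref{limit}, the numbers $\langle v,t_i\rangle$ are nonpositive and their sum is zero. So $v\perp W$, a contradiction.
\end{proof}

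\begin{proposition}\label{chart}
Let $\ell\geq1$, $a\in R$, $V:=\Nor(A,a)$ and $W:=V^\perp$. Then there are an open ball $U$ in $W$ and a $4$-Lipschitz mapping $U\to V$ with $96$-Lipschitz derivative whose graph contains $a$, is open in $A$ and lies in $R$.
\end{proposition}

\begin{proof}
Assume that $a=0$ and write $\pi:=\pi_W$. By Lemma~\ref{limit}(i), there is $0<\delta\leq\frac18$ such that $|v|\leq2|\pi_Vv|$ for all normal vectors $v$ at points $x$ of $E:=A\cap\overline B(0,\delta)$. In particular, $\Nor(A,x)\cap W=\{0\}$ for $x\in E$. By \eqref{trans}, $E\subset R$, and for $x\in E$ and a unit vector $u\in V$ there is a unique $n_u(x)\in\Nor(A,x)\cap(u+W)$. We have $|n_u(x)|\leq2$, and $-n_u(x)$ is normal too, so \eqref{fed} gives
\begin{equation}\label{two}
|\langle n_u(x),y-x\rangle|\leq|y-x|^2,\qquad x,y\in E.
\end{equation}

{\it Step 1: $E$ is a graph.} By \eqref{two}, $|\langle u,y-x\rangle|\leq2|\pi(y-x)|+|y-x|^2$ for all unit $u\in V$. As $\diam E\leq\frac14$, we get $|y-x|\leq3|\pi(y-x)|+\frac14|y-x|$, that is,
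\begin{equation}\label{lip}
|y-x|\leq4|\pi(y-x)|,\qquad x,y\in E.
\end{equation}
So $E$ is the graph of a $4$-Lipschitz mapping $\vf:\pi(E)\to V$.

{\it Step 2: $\pi(E)$ contains $U_0:=W\cap B(0,\delta/8)$.} Given $w\in U_0$, let $x$ minimize $|\pi x-w|^2$ over the compact set $E$. Comparison with $0\in E$ gives $|\pi x|\leq2|w|$, hence $|x|<\delta$ by \eqref{lip}. Thus $x$ is a local minimizer on $A$, and \eqref{min} yields $w-\pi x\in\Nor(A,x)\cap W=\{0\}$.

{\it Step 3: the derivative of $\vf$.} Fix a unit vector $u\in V$. For $w,w'\in U_0$ put $f(w):=\langle u,\vf(w)\rangle$, $p(w):=u-n_u(w+\vf(w))\in W$ and
$$\omega(w,w'):=f(w')-f(w)-\langle p(w),w'-w\rangle.$$
Then \eqref{two} and \eqref{lip} say that $|\omega(w,w')|\leq16|w'-w|^2$. In particular, $f$ is differentiable and $\nabla f=p$. Let $U:=W\cap B(0,\delta/24)$. If $w,w'\in U$, $\xi\in W$ and $|\xi|=|w'-w|$, then $w'+\xi\in U_0$ and
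$$\langle p(w')-p(w),\xi\rangle=\omega(w,w'+\xi)-\omega(w,w')-\omega(w',w'+\xi)\leq16(4+1+1)|w'-w|^2.$$
So $p$ is $96$-Lipschitz on $U$. Since $u$ was arbitrary, the same holds for $\vf'$ in the operator norm.

Finally, by \eqref{lip}, the graph of $\vf|_U$ equals $A\cap B(0,\delta)\cap\pi^{-1}(U)$, which is open in $A$.
\end{proof}

We can now prove (A).

\begin{theorem}\label{main}
Let $A\subset\R^d$ have positive reach, and let $k:=\dim A$ satisfy $0<k<d$.
\begin{enumerate}
\item[(i)] Locally, $A$ is covered by finitely many DC surfaces of dimension $k$.
\item[(ii)] The set $A\setminus A^{(k-1)}$ is nonempty, open in $A$, and a uniform $C^{1,1}$ manifold of dimension $k$. Locally, $A^{(k-1)}$ is covered by finitely many DC surfaces of dimension $k-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The assertions are invariant under dilations, so let $\reach A>1$. If $\ell<d$, then $A=H_{d-\ell}$, and Proposition~\ref{cover} gives $k\leq\ell$. This inequality is trivial if $\ell=d$. In particular $\ell\geq1$, and by Lemma~\ref{exist} and Proposition~\ref{chart} the set $A$ contains a homeomorphic image of an $\ell$-dimensional ball. Therefore $\ell=k$.

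Now (i) is Proposition~\ref{cover} for $A=H_{d-k}$, and the assertions on $A\setminus A^{(k-1)}=R$ are Lemma~\ref{exist} and Proposition~\ref{chart}. If $x\in A^{(k-1)}$, there is $v\in\Nor(A,x)\setminus V_x$, and
$$V_x+\R v\subset\Nor(A,x)\cup(-\Nor(A,x)).$$
Hence $A^{(k-1)}\subset H_{d-k+1}$, and Proposition~\ref{cover} applies once more.
\end{proof}

\begin{remark}
The proof is quantitative. Suppose that $\reach A>\rho>0$.
\begin{enumerate}
\item[(a)] The charts of $A\setminus A^{(k-1)}$ are $4$-Lipschitz and have $(96/\rho)$-Lipschitz derivatives.
\item[(b)] A subset of $A^{(k-1)}$ of diameter at most $\rho d^{-3/2}$ is covered by $2^{d-k+1}\binom d{k-1}$ DC surfaces of dimension $k-1$. A subset of $A$ of such diameter is covered by $\binom dk$ DC surfaces of dimension $k$, because there all signs in Lemma~\ref{cramer} can be taken positive. Thus the number of surfaces needed in a ball of radius $\rho/2$ is bounded in terms of $d$ and $k$, as in \cite[Propositions~5.4 and~5.8]{RZ17}.
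\item[(c)] The covering surfaces are graphs over coordinate subspaces, and each of their components is semiconcave or semiconvex. They cannot in general be taken $C^{1,1}$, see \cite[Example~7.13]{RZ17}.
\end{enumerate}
\end{remark}

\section{Planar sets of positive reach}\label{plane}

In the plane, the envelopes can be formed from the discs which miss $A$, and all three local forms in (C) can be handled together. Exterior balls were used to study semiconcave graphs already by Reshetnyak \cite{Re} and Fu \cite{Fu85}. For sufficiency we use the idea of the known midpoint criterion for positive reach, cf.\ \cite{Vi} and \cite[Proposition~16.20]{Th}. We first restate \cite[Definition~6.3]{RZ17}.

\begin{definition}
A set $A\subset\R^2$ is {\it of type $T^i$ at} $a\in A$ if, after an isometry which takes $a$ to $0$, we have
\begin{equation}\label{type}
A\cap B(0,r)=\{(s,t)\in B(0,r):\ s\in J,\ \psi(s)\leq t\leq\vf(s)\}
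\end{equation}
for some $r>0$, where $J$, $\vf$ and $\psi$ are as follows.
\begin{enumerate}
\item[($T^1$)] $J=(-r,r)$, $\vf$ is Lipschitz and semiconcave, $\vf(0)=0$, and $\psi\equiv-\infty$.
\item[($T^2$)] $J=(-r,r)$, $\vf$ and $-\psi$ are Lipschitz and semiconcave, $\psi\leq\vf$, and both functions vanish at $0$ together with their derivatives.
\item[($T^3$)] As in ($T^2$), but with $J=[0,r)$, semiconcavity on $(0,r)$, and right derivatives at $0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{planar}
Let $a\in A\subset\R^2$. Then $\reach(A,a)>0$ if and only if $a$ is an interior or an isolated point of $A$, or $A$ is of type $T^1$, $T^2$ or $T^3$ at $a$.
\end{theorem}

\begin{proof}
Assume that $a=0$.

{\it Sufficiency.} Interior and isolated points are trivial, so suppose that \eqref{type} holds. Let $c>0$ be a semiconcavity constant for $\vf$ and, unless $\psi\equiv-\infty$, for $-\psi$. Let $|z|<\ep:=\min\{r/3,1/c\}$. Since $0\in A$ and $A\cap B(0,r)$ is closed in $B(0,r)$, the point $z$ has nearest points in $A$. They lie in $B(0,2\ep)$, at a distance $\tau<\ep$ from $z$. Let $x,y$ be nearest points, $\lambda:=|x-y|<2\ep$, and let $p=(s,t)$ be their midpoint. Semiconcavity, which extends to $J$ by continuity, gives
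$$\vf(s)\geq t-c\lambda^2/8,\qquad\psi(s)\leq t+c\lambda^2/8.$$
As $\psi(s)\leq\vf(s)$, some point of $\{s\}\times[\psi(s),\vf(s)]$ is within $c\lambda^2/8\leq\ep/2$ of $p$. This point lies in $B(0,r)$, hence in $A$. So $\tau-|z-p|\leq c\lambda^2/8$, and
$$\lambda^2/4=\tau^2-|z-p|^2\leq2\tau\cdot c\lambda^2/8.$$
Since $c\tau<1$, we get $\lambda=0$. Thus $\reach(A,0)\geq\ep$.

{\it Necessity.} Let $\reach(A,0)>0$, and let $0$ be neither interior nor isolated. The sets $A$ and $\overline A$ agree near $0$. After passing to $\overline A$ and dilating, we may assume that $A$ is closed and $\reach(A,x)>1$ for all $x\in A$ near $0$. Put $N:=\Nor(A,0)$. For $z\notin A$ near $0$ define
$$q(z):=\Pi_A(z)+\frac{z-\Pi_A(z)}{|z-\Pi_A(z)|}.$$
The disc $B(q(z),1)$ contains $z$, and it misses $A$ by \eqref{min} and \eqref{fed}. By Lemma~\ref{limit}(i), every limit point of $q(z)$ as $z\to0$ is a unit vector of $N$. So $N\neq\{0\}$. Also $N\neq\R^2$, since $\Tan(A,0)\neq\{0\}$. After a rotation, the closed convex cone $N$ falls under one of three cases:
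\begin{enumerate}
\item $v_2>0$ for every unit vector $v\in N$;
\item $N$ is the vertical axis;
\item $N=\{v:v_1\leq0\}$.
\end{enumerate}
We show that in case $(i)$ the set $A$ is of type $T^i$.

In case (3), $x/|x|\to e_1$ as $x\to0$ in $A\setminus\{0\}$. So $A$ lies, near $0$, in the closed right half-plane, and we consider only points $z$ of this half-plane. Then the only possible limit points of $q(z)$ are $\pm e_2$. Indeed, along points with $\Pi_A(z)\neq0$ this is Lemma~\ref{limit}(ii), while $\Pi_A(z)=0$ implies $z\in N$, hence $z_1=0$ and $q(z)=\pm e_2$.

In case (1) choose $\theta<1$ with $|v_1|<\theta$ for all unit $v\in N$; otherwise let $\theta:=\frac12$. Put
$$Q^\pm:=\{q\in\R^2:\ |q_1|\leq\theta,\ \pm q_2>0,\ B(q,1)\cap A=\emptyset\}.$$
For all points $z$ under consideration which are close enough to $0$, we have shown that $q(z)\in Q^+$ in case (1) and $q(z)\in Q^+\cup Q^-$ in cases (2) and (3).

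Let $r_0:=(1-\theta)/2$. If $q\in Q^+$, then $|q|\geq1$, so $q_2>r_0$. Hence a point $(s,t)\in B(0,r_0)$ lies in $B(q,1)$ if and only if
$$t>f_q(s):=q_2-\sqrt{1-(s-q_1)^2}.$$
On $(-r_0,r_0)$, the first two derivatives of $f_q$ are bounded independently of $q\in Q^+$. Moreover $f_q(0)\geq0$, with equality when $q\in N$ is a unit vector; $Q^+$ contains such a vector by \eqref{fed}. By \eqref{env}, the function $\vf:=\inf_{q\in Q^+}f_q$ is Lipschitz and semiconcave, and $\vf(0)=0$. Within $B(0,r_0)$, the union of the unit discs centred in $Q^+$ is $\{t>\vf(s)\}$. In cases (2) and (3), $Q^-$ yields symmetrically a Lipschitz semiconvex function $\psi$ and the set $\{t<\psi(s)\}$; in case (1) put $\psi\equiv-\infty$. The discs miss $A$ and cover all points $z\notin A$ under consideration near $0$. Therefore \eqref{type} holds for all small $r$, which settles case (1).

In cases (2) and (3), fix such an $r$. The continuous curve $\tau\mapsto\Pi_A(\tau e_1)$, $0\leq\tau\leq r/3$, starts at $0$ and runs in $A\cap B(0,r)$. Its endpoint $x$ differs from $0$, because $e_1\notin N$. Since $|x-\frac r3e_1|\leq\frac r3$, it follows that $x_1>0$. Thus $A\cap B(0,r)$ meets every vertical line with abscissa in $[0,x_1]$, and $\psi\leq\vf$ on this interval by \eqref{type}. In case (2) the same argument applies to $-e_1$. After decreasing $r$, we have $\psi\leq\vf$ on $J$. Finally, $\pm e_2\in Q^\pm$ gives
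$$-s^2\leq\psi(s)\leq\vf(s)\leq s^2,\qquad s\in J,$$
so both functions and their (right) derivatives vanish at $0$.
\end{proof}

Since $\reach(A,\cdot)$ is continuous on $A$, we recover \cite[Corollary~6.5]{RZ17}.

\begin{corollary}
A nonempty compact set $A\subset\R^2$ has positive reach if and only if it is of type $T^1$, $T^2$ or $T^3$ at each of its points that is neither interior nor isolated.
\end{corollary}

\end{document}
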